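# A sharp Bennett inequality and the general law of the iterated logarithm under sub-linear expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the law of the iterated logarithm (LIL) for i.i.d. sequences under a sub-linear expectation, in every separable Banach space and for general norming sequences. The variance may be infinite. On the line and in every 2-smooth space we determine the exact limit superior. The main tool is a dimension-free Bennett inequality for suprema, with Bousquet's constants. It does not require identical distributions, and even for ordinary probabilities it improves the upper-tail inequality of Klein and Rio. On the line, the upper bound in the LIL is also proved under negative dependence.

## 1. Introduction

### 1.1 Setting

Let $(\Omega,\mathscr H,\hat{\mathbb E})$ be a sub-linear expectation space as in [1], with capacities

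$$\mathbb V(A)=\inf\{\hat{\mathbb E}\xi:1_A\le\xi\in\mathscr H\},\qquad \mathbb V^*(A)=\inf\Big\{\sum_i\mathbb V(A_i):A\subset\bigcup_iA_i\Big\}.$$

Let $B$ be a real separable Banach space, and let BL stand for "bounded Lipschitz". We consider measurable maps $X=X_1,X_2,\dots:\Omega\to B$ such that $\varphi(X_1,\dots,X_n)\in\mathscr H$ for all BL functions $\varphi$. With BL test functions throughout, the sequence is

- *identically distributed* if $\hat{\mathbb E}\varphi(X_k)=\hat{\mathbb E}\varphi(X)$;
- *independent* (in Peng's sense) if $\hat{\mathbb E}\varphi(X_1,\dots,X_{k+1})=\hat{\mathbb E}\big[\hat{\mathbb E}[\varphi(x,X_{k+1})]|_{x=(X_1,\dots,X_k)}\big]$;
- *negatively dependent* (for $B=\mathbb R$) if $\hat{\mathbb E}[\varphi(X_1,\dots,X_k)\psi(X_{k+1})]\le\hat{\mathbb E}\varphi(X_1,\dots,X_k)\,\hat{\mathbb E}\psi(X_{k+1})$ whenever $\varphi\ge0$, $\hat{\mathbb E}\psi(X_{k+1})\ge0$, and $\varphi,\psi$ are both nondecreasing or both nonincreasing.

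Put $S_n=X_1+\dots+X_n$ and $S_n^*=\max_{k\le n}\|S_k\|$. The truncation $\pi_tx=x\min(1,t/\|x\|)$ is bounded and Lipschitz. Put $S_n^t=\sum_{k\le n}\pi_tX_k$. We write $\log x=\ln(x\vee e)$.

Lower bounds need a regularity assumption. Call a monotone sub-additive set function $V\le\mathbb V^*$ *admissible* if

$$V\Big(\bigcap_{i\ge1}\{g_i>0\}\Big)\ge\prod_{i\ge1}\hat{\mathbb E}g_i \tag{R}$$

whenever the $g_i$ are $[0,1]$-valued BL functions of successive disjoint finite blocks of $(X_k)$. By Lemma 4, this covers the continuity assumptions of [1], the compactness condition (CC) of [2,4], and every ordinary probability.

### 1.2 The best previous results

Zhang [1] proved the upper half of the LIL, with norming $\sqrt{2n\log\log n}$, for real, identically distributed, negatively dependent variables. He assumed zero upper and lower means, $\hat{\mathbb E}(X^2-t)^+\to0$, and the first condition in (1.1) below. He also gave a partial converse for independent variables.

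The best known characterization is due to Zhang [2,3]; see [4, Theorem 2.1]. For real i.i.d. variables, under (CC), the LIL holds if and only if

$$\int_0^\infty\mathbb V\Big(\frac{X^2}{\log\log|X|}>t\Big)dt<\infty,\qquad \lim_{t\to\infty}\hat{\mathbb E}[\pm\pi_tX]=0,\qquad \bar\sigma^2:=\lim_{t\to\infty}\hat{\mathbb E}[X^2\wedge t]<\infty, \tag{1.1}$$

and its constant is $\bar\sigma$. Cluster sets, limit forms and $m$-dependence are treated in [3,4,5]. To my knowledge, the known LILs with deterministic norming in this theory all concern real variables of finite variance. The exponential inequalities for vectors in [6] involve the strong variance and a dimensional factor.

For an ordinary probability, Ledoux and Talagrand [7] characterized the LIL in Banach spaces, and Einmahl and Li [8] treated general normings. Their proofs use symmetrization or Talagrand's concentration inequality [9] for product measures. Peng's independence lets the law of each summand depend on the past, so these tools do not apply directly.

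Bousquet [10] proved Talagrand's inequality in Bennett's form, (1.3) and (1.4) below, for i.i.d. summands. For non-identical summands his argument gives the larger variance $\sum_k\sup_t$ in place of $\sup_t\sum_k$. With the smaller variance, the best bounds I know are those of Klein and Rio [11, Theorem 1.1]. In the notation of Theorem 2, they bound the log-Laplace transform and the upper tail respectively by

$$\tfrac{\lambda v}2\big(\exp((e^{2\lambda}-1)/2)-1\big)\qquad\text{and}\qquad\exp\Big(-\frac{x^2}{2v+3x}\Big). \tag{1.2}$$

### 1.3 New results

Following [8], we use positive norming sequences such that

$$c_n/\sqrt n\nearrow\infty,\qquad\text{and for each }\varepsilon>0,\quad c_n/c_m\le(1+\varepsilon)n/m\quad(n\ge m\ge m_\varepsilon).$$

We also assume $c_n=o(n)$. Define

$$H(t)=\sup_{f\in B^*,\ \|f\|\le1}\hat{\mathbb E}f(\pi_tX)^2,\qquad e_n(a)=\exp\Big(-\frac{a^2c_n^2}{2nH(c_n)}\Big),$$

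$$\alpha=\inf\Big\{a>0:\sum_n\frac{e_n(a)}n<\infty\Big\},\qquad \beta=\limsup_n\frac{\hat{\mathbb E}\|S_n^{c_n}\|}{c_n},$$

$$L=\limsup_n\frac{\|S_n\|}{c_n},\qquad\Lambda=\inf\Big\{a>0:\sum_n\frac{\mathbb V(S_n^*>ac_n)}n<\infty\Big\}.$$

Here $\inf\emptyset=\infty$, and $e_n(a)=0$ if $H(c_n)=0$. Note that $H$ is nondecreasing. The moment and centering conditions are

$$\sum_n\mathbb V(\|X\|>c_n)<\infty, \tag{M}$$

$$\lim_{t\to\infty}\hat{\mathbb E}f(\pi_tX)=0\quad\text{for all }f\in B^*. \tag{Z}$$

**Theorem 1.** Let $(X_n)$ be i.i.d. with values in $B$.

1. $\mathbb V^*(L>\Lambda)=0$, and $V(L=\Lambda)=1$ for every admissible $V$.
2. If (M) fails, then $\Lambda=\infty$. If (M) holds, then
$$\max(\alpha,\beta)\le\Lambda\le\alpha+\beta.$$
3. Assume (M). Then $\beta<\infty$ if and only if $S_n/c_n$ is bounded in capacity, that is, $\lim_{a\to\infty}\limsup_n\mathbb V(\|S_n\|>ac_n)=0$. In that case (Z) holds. Moreover, $\beta=0$ if and only if $\mathbb V(\|S_n\|>ac_n)\to0$ for all $a>0$.
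4. Suppose that $B$ has an equivalent 2-smooth norm, as do $\mathbb R^d$, Hilbert spaces and $L^p$ for $2\le p<\infty$. Then $\Lambda=\alpha$ if (M) and (Z) hold, and $\Lambda=\infty$ otherwise.

Thus, for admissible $V$, **we have $V(L=\infty)<1$ if and only if (M) holds, $\alpha<\infty$, and $S_n/c_n$ is bounded in capacity.**

For $c_n=\sqrt{2n\log\log n}$ and large $n$, we have $e_n(a)=(\log n)^{-a^2/H(c_n)}$, so $\alpha^2=\lim_tH(t)$. Condition (M) is then the first condition of (1.1) for $\|X\|$. This case of Theorem 1 extends the Ledoux–Talagrand theorem to sub-linear expectations, and for $B=\mathbb R$ it reduces to (1.1). Other normings give exact laws with infinite variance, which are new already on the line (Example A).

Put $\phi(\lambda)=e^\lambda-1-\lambda$ and $h(y)=(1+y)\ln(1+y)-y$.

**Theorem 2.** Let $X_1,\dots,X_n$ be independent, not necessarily identically distributed, and let $T$ be finite. Let $Y_{k,t}$ be BL functions of $X_k$ with $Y_{k,t}\le1$ and $\hat{\mathbb E}[-Y_{k,t}]\le0$. Put

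$$Z_k=\sup_{t\in T}\sum_{j\le k}Y_{j,t},\qquad m=\hat{\mathbb E}Z_n,\qquad v=2m+\sup_{t\in T}\sum_{k\le n}\hat{\mathbb E}Y_{k,t}^2.$$

Then, for $\lambda,x>0$,

$$\ln\hat{\mathbb E}e^{\lambda(Z_n-m)}\le v\phi(\lambda), \tag{1.3}$$

$$\mathbb V\Big(\max_{k\le n}Z_k\ge m+x\Big)\le e^{-vh(x/v)}\le\exp\Big(-\frac{x^2}{2v+2x/3}\Big). \tag{1.4}$$

(The middle term is read as $0$ if $v=0$.) On an ordinary probability space, the same bounds hold for countable $T$ and any independent families $(Y_{k,t})_{t\in T}$ of centered variables bounded above by $1$, provided $v<\infty$.

The last assertion replaces (1.2) by the exact Bennett bound.

**Theorem 3.** Let $(X_n)$ be real, identically distributed and negatively dependent. If (M) and (Z) hold, then $\mathbb V^*(L>\alpha)=0$.

This contains the direct part of the LIL in [1]. It needs neither uniform square integrability nor finite variance.

We do not study cluster sets. When $\alpha$ and $\beta$ are both positive, Theorem 1 determines $\Lambda$ from them only within a factor 2, as in the classical case [8].

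The new idea is Lemma 5, which turns a convex value function into an exponential supermartingale. The form of $\alpha$ and $\beta$, the two-level truncation, and the use of a nonuniform Berry–Esseen bound come from [8].

## 2. Preliminaries

Let $(X_k)$ be independent. To use indicators and stopping times freely, we extend $\hat{\mathbb E}$ by backward induction, as in the game-theoretic probability of Shafer and Vovk. For an arbitrary bounded $g:B\to\mathbb R$, put

$$N_kg=\inf\{\hat{\mathbb E}\varphi(X_k):g\le\varphi,\ \varphi\text{ BL}\}.$$

This functional is monotone and sub-linear, and it preserves constants. For bounded $F:B^n\to\mathbb R$, put

$$\mathsf E_nF=F,\qquad \mathsf E_{k-1}F(x_1,\dots,x_{k-1})=N_k[\mathsf E_kF(x_1,\dots,x_{k-1},\cdot)].$$

Write $\mathsf E=\mathsf E_0$ and $\mathsf P(A)=\mathsf E1_A$. Under $\mathsf E$ and $\mathsf P$, the symbol $X_k$ denotes the $k$-th coordinate. We use five elementary facts.

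**(F1)** $\mathsf E$ is a sub-linear expectation. By independence it agrees with $\hat{\mathbb E}$ on BL functions. Inserting a Lipschitz function between two indicators gives, for Lipschitz $F$ and $s<t$,

$$\mathbb V(F\ge t)\le\mathsf P(F>s),\qquad\mathsf P(F\ge t)\le\mathbb V(F>s).$$

**(F2)** If $A$ and $A'\ge0$ depend only on coordinates preceding those of $F$, then $\mathsf E[A+A'F]=\mathsf E[A+A'\,\mathsf EF]$. Hence $\mathsf E$ is additive on functions $F_j$ of successive blocks. If $0\le F_j\le1$, then also

$$\mathsf E\prod_jF_j=\prod_j\mathsf EF_j,\qquad\mathsf E\Big[1-\prod_j(1-F_j)\Big]=1-\prod_j(1-\mathsf EF_j).$$

**(F3)** Let $M_k$ be bounded functions of the first $k$ coordinates with $\mathsf E_{k-1}M_k\le M_{k-1}$. The process stopped at a stopping time $\zeta$ satisfies the same pointwise inequality, so $\mathsf EM_{n\wedge\zeta}\le M_0$. The same holds with equalities, in particular for $M_k=\mathsf E_kF$.

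**(F4)** By Hahn–Banach, $N_kg=\max\ell(g)$ over linear functionals $\ell\le N_k$. Each such $\ell$ is positive and satisfies $\ell(1)=1$.

**(F5)** For bounded $F\ge0$, we have $\mathsf EF\le\int_0^\infty\mathsf P(F>t)\,dt$. This follows from $F\le\varepsilon+\varepsilon\sum_{j\ge1}1_{\{F>j\varepsilon\}}$.

Condition (CC) says that $\hat{\mathbb E}=\sup_{P\in\mathscr P}E_P$ on bounded elements of $\mathscr H$, where the family of probabilities $\mathscr P$ has the following property. Given bounded $g_1,g_2,\ldots\in\mathscr H$, every sequence in $\mathscr P$ has a subsequence along which the finite-dimensional laws of $(g_i)$ converge to those under some $P\in\mathscr P$.

**Lemma 4.** Under (CC), both $\sup_{P\in\mathscr P}P$ and $\mathbb V^*$ are admissible. Also, $\mathbb V^*$ is admissible if $\mathbb V$ is continuous, or if $\mathbb V^*$ is continuous and $\hat{\mathbb E}$ is countably sub-additive.

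*Proof.* Let $\Pi=\prod_{i\ge1}\hat{\mathbb E}g_i$. By (F1) and (F2), $\hat{\mathbb E}\prod_{i\le d}g_i\ge\Pi$ for every $d$.

Under (CC), choose $P_d$ with $E_{P_d}\prod_{i\le d}g_i\ge\Pi-1/d$. A subsequential limit $P$ satisfies $E_P\prod_{i\le d}g_i\ge\Pi$ for all $d$. Hence $P(\bigcap_i\{g_i>0\})\ge\Pi$. Moreover, every $P\in\mathscr P$ is dominated by $\mathbb V^*$.

In the other two cases, $\hat{\mathbb E}\xi\le\mathbb V^*(A)$ whenever $\xi\le1_A$ and $\xi\in\mathscr H$ [1, §3.3]. So $\mathbb V^*(\bigcap_{i\le d}\{g_i>0\})\ge\Pi$, and continuity gives (R). ∎

## 3. The Bennett inequality

Let $p$ be a continuous sub-linear functional on a normed space $\mathcal X$. Let $D$ be the set of linear functionals $f\le p$, so that $p=\max_{f\in D}f$. Let $Y_k$ be a bounded $\mathcal X$-valued function of $X_k$, and let $s_k\in\mathcal X$. Assume that

$$p(Y_k)\le1,\qquad\mathsf E[-f(Y_k)]\le0,\qquad\mathsf Ef(Y_k)^2\le f(s_k)\qquad(f\in D). \tag{3.1}$$

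Let $\mathcal U$ be the class of convex functions $u:\mathcal X\to\mathbb R$ such that $u(z+y)\le u(z)+p(y)$ for all $z,y$. Such a function is Lipschitz, so it has a subgradient at every point. Each subgradient lies in $D$.

Fix $\lambda>0$, and write $\phi=\phi(\lambda)$ and $\rho=\lambda+2\phi$.

**Lemma 5.** Let $u\in\mathcal U$, $z\in\mathcal X$, $Y=Y_k$ and $s=s_k$. Then $\mathsf Eu(z+Y)\ge u(z)$, and

$$\mathsf E\exp\Big\{\rho\,u\Big(z+\frac{\lambda Y-\phi s}{\rho}\Big)\Big\}\le\exp\{\rho\,\mathsf Eu(z+Y)\}.$$

*Proof.* Fix a linear $\ell\le N_k$. By (3.1), $\ell(f(Y))\ge0$ and $\ell(f(Y)^2)\le f(s)$ for $f\in D$. Put

$$W=u(z+Y),\qquad w=\ell(W),\qquad b=u(z-s/2).$$

A subgradient at $z$ gives $w\ge u(z)$, which proves the first claim. It also gives $W\le u(z)+1\le w+1$. Thus $U:=1+w-W$ satisfies $U\ge0$ and $\ell(U)=1$.

Now let $f$ be a subgradient of $u$ at $z-s/2$. Put $\xi=f(Y)$ and $r=w-b-f(s)/2$. Then $W\ge b+f(s)/2+\xi$, that is, $U\le1-\xi+r$. Multiplying by $2U\ge0$ gives

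$$2U^2\le2U(1-\xi)+2rU\le U^2+(1-\xi)^2+2rU.$$

Hence $\ell(U^2)\le1+f(s)+2r=1+2(w-b)$. Equivalently,

$$\ell\big((W-w)^2\big)\le2(w-b).$$

Since $e^{\lambda y}\le1+\lambda y+\phi y^2$ for $y\le1$, we obtain

$$\ell(e^{\lambda W})\le\exp\{\lambda w+2\phi(w-b)\}=\exp\{\rho w-2\phi b\}. \tag{3.2}$$

Finally,

$$z+\frac{\lambda Y-\phi s}\rho=\frac\lambda\rho\,(z+Y)+\frac{2\phi}\rho\Big(z-\frac s2\Big)$$

is a convex combination. So the value of $\rho u$ at this point is at most $\lambda W+2\phi b$. By (3.2), $\ell$ applied to its exponential is at most $e^{\rho w}\le e^{\rho\mathsf EW}$. Maximizing over $\ell$ and using (F4) finishes the proof. ∎

**Proposition 6.** Assume (3.1). Put $R_k=\sum_{j\le k}Y_j$, $A_k=\sum_{j\le k}s_j$, $m=\mathsf Ep(R_n)$ and $v=p(A_n)+2m$. Then

$$\ln\mathsf Ee^{\lambda(p(R_n)-m)}\le v\phi(\lambda),\qquad\mathsf P\Big(\max_{k\le n}p(R_k)\ge m+x\Big)\le e^{-vh(x/v)}\le e^{-x^2/(2v+2x/3)}.$$

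*Proof.* The functions $u_k(z)=\mathsf Ep(z+R_n-R_k)$ belong to $\mathcal U$ and satisfy $u_{k-1}(z)=\mathsf Eu_k(z+Y_k)$. By Lemma 5, $u_0\ge u_1\ge\dots\ge u_n=p$. The same lemma shows that

$$M_k=\exp\{\rho\,u_k((\lambda R_k-\phi A_k)/\rho)\}$$

satisfies $\mathsf E_{k-1}M_k\le M_{k-1}$, with $M_0=e^{\rho m}$.

Since $f(s_j)\ge0$ for all $f\in D$, we have $p(A_k)\le p(A_n)$. Therefore

$$\ln M_k\ge p(\lambda R_k-\phi A_k)\ge\lambda p(R_k)-\phi\,p(A_n).$$

The first bound now follows from $\mathsf EM_n\le M_0$.

For the second, stop at the first $k$ with $p(R_k)\ge m+x$. By (F3), the probability in question is at most $e^{v\phi(\lambda)-\lambda x}$. Optimize over $\lambda$, and use the standard inequality $h(y)\ge y^2/(2+2y/3)$. ∎

**Proof of Theorem 2.** Take $\mathcal X=\mathbb R^T$, $p(z)=\max_tz_t$ and $s_k=(\hat{\mathbb E}Y_{k,t}^2)_t$. Then $D$ is the set of probability vectors. Condition (3.1) follows from sub-linearity and $f(Y_k)^2\le\sum_tf_tY_{k,t}^2$. Apply Proposition 6. Then (F1) and continuity in $x$ transfer the bounds to $\hat{\mathbb E}$ and $\mathbb V$.

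On an ordinary probability space, first take $T$ finite and $X_k=(Y_{k,t})_t$. Apply the result to the variables $Y_{k,t}\vee(-K)$, which have nonnegative means, and let $K\to\infty$. Countable $T$ follows by monotone convergence. ∎

For identically distributed $B$-valued variables, put

$$m_n(t)=\hat{\mathbb E}\|S_n^t\|,\qquad\delta(t)=\sup_{\|f\|\le1}\hat{\mathbb E}f(\pi_tX)\in[0,t].$$

In the i.i.d. case, (F2) gives $n\delta(t)\le m_n(t)$.

**Corollary 7.** For i.i.d. variables and $t,x>0$,

$$\mathsf P\Big(\max_{k\le n}\|S_k^t\|\ge m_n(t)+n\delta(t)+x\Big)\le\exp\Big(-\frac{x^2}{2nH(t)+22t(m_n(t)+x)}\Big).$$

*Proof.* Write $\delta=\delta(t)$. Take $\mathcal X=B\times\mathbb R$ and $p(y,r)=\|y\|+r$, so that $D=\{(f,1):\|f\|\le1\}$. Then (3.1) holds for

$$Y_k=\frac{(\pi_tX_k,\delta)}{2t},\qquad s_k=\Big(0,\frac{H(t)+3\delta^2}{4t^2}\Big).$$

Proposition 6 gives the bound with denominator $2nH(t)+6n\delta^2+8t(m_n(t)+n\delta)+4tx/3$. Now use $\delta\le t$ and $n\delta\le m_n(t)$. ∎

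## 4. Proof of Theorem 1(1)

The following lemma uses no independence.

**Lemma 8.** If $\sum_nn^{-1}\mathbb V(S_n^*>ac_n)<\infty$, then $\mathbb V^*(L>a)=0$, and $\mathbb V(S_n^*>a'c_n)\to0$ for every $a'>a$.

*Proof.* Fix $\theta>1$. Put $n_j=\lceil\theta^j\rceil$ and $E_j=\{S^*_{n_j}>ac_{n_{j+1}}\}$. For $n_j\le n<n_{j+1}$ we have $E_j\subset\{S_n^*>ac_n\}$, and the sum of $1/n$ over this range tends to $\ln\theta$. Hence $\sum_j\mathbb V(E_j)<\infty$.

For large $j$ and $n_{j-1}<n\le n_j$, we have $c_{n_{j+1}}\le\theta^3c_n$. So $\{S_n^*>a\theta^3c_n\}\subset E_j$. Both claims follow on letting $\theta\downarrow1$, using the Borel–Cantelli lemma for the countably sub-additive $\mathbb V^*$. ∎

This gives $\mathbb V^*(L>\Lambda)=0$. By sub-additivity of $V$, it remains to show that $V(L\ge\Lambda)=1$. We may assume $\Lambda>0$. Put

$$q_n(a)=\mathsf P(S_n^*>ac_n).$$

By (F1), $\Lambda=\inf\{a>0:\sum_nq_n(a)/n<\infty\}$. Fix $\eta\in(0,1)$ and a strictly increasing positive sequence $a_i\to\Lambda$. We construct functions $g_i$ of successive blocks.

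Suppose that $g_1,\dots,g_{i-1}$ use the first $t$ coordinates, and put $r=i+1$. In each interval $[r^l,r^{l+1})$, choose an integer $n$ maximizing $q_n(a_{i+1})$. These maxima have infinite sum, because $\sum_nq_n(a_{i+1})/n=\infty$. Keep either the even or the odd $l$, and discard finitely many terms. This yields integers $n_j$ with

$$n_1\ge rt,\qquad n_{j+1}\ge rn_j,\qquad\sum_jq_{n_j}(a_{i+1})=\infty.$$

Put $t_j=t+n_1+\dots+n_{j-1}$, so that $t_j\le n_j/i$. Let $\chi_j$ be a $[0,1]$-valued Lipschitz function of $\max_{k\le n_j}\|S_{t_j+k}-S_{t_j}\|$ that vanishes up to $a_ic_{n_j}$ and equals $1$ from $a_{i+1}c_{n_j}$ on. Then $\hat{\mathbb E}\chi_j\ge q_{n_j}(a_{i+1})$. By (F2), a long enough finite product gives

$$g_i=1-\prod_j(1-\chi_j)\qquad\text{with}\qquad\hat{\mathbb E}g_i\ge1-\eta2^{-i}.$$

By (R), the event $\bigcap_i\{g_i>0\}$ has $V$-capacity at least $1-\eta$. On this event, for each $i$ there are $n=n(i)$, $s\le n/i$ and $k\le n$ with $\|S_{s+k}-S_s\|>a_ic_n$. Also $n(i)\to\infty$.

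Suppose that $L<L'<\infty$ at such a point. Then $\|S_k\|\le K+L'c_k$ for all $k\ge0$ and some finite $K$, where $c_0=0$. As $i\to\infty$,

$$a_i\le\frac{2K+L'(c_{s+n}+c_s)}{c_n}\le L'(1+i^{-1}+i^{-1/2})+o(1).$$

Hence $\Lambda\le L'$. This proves $V(L\ge\Lambda)\ge1-\eta$, and $\eta$ was arbitrary. ∎

## 5. Proof of Theorem 1(2)–(4)

Below, $C$ denotes positive constants independent of $n$. Put $G(t)=N_1[1_{\{\|x\|>t\}}]$. Since $c_{kn}\ge\sqrt k\,c_n$, the convergence of $\sum_nG(ac_n)$ does not depend on $a>0$. By (F1), it is equivalent to (M).

### 5.1 Necessity of (M)

Let $\Lambda<a<\infty$ and $G_n=G(2ac_n)$. By (F2),

$$q_n(a)\ge\mathsf P\Big(\max_{k\le n}\|X_k\|>2ac_n\Big)=1-(1-G_n)^n\ge\tfrac12\min(1,nG_n).$$

So $\sum_n\min(1/n,G_n)<\infty$. If $G_n\ge1/n$, then by monotonicity the terms with indices in $[n/2,n]$ sum to at least $1/2$. This can happen only finitely often. Hence $\sum_nG_n<\infty$, which is (M).

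**For the rest of Section 5, assume (M).**

### 5.2 Truncation

Define

$$\gamma_n=\frac1n+\frac{n\,\hat{\mathbb E}(\|X\|\wedge c_n)^3}{c_n^3},\qquad\tau_n=\gamma_n^{1/8}c_n,\qquad d(t)=\sup_{t'>t}\hat{\mathbb E}\|\pi_{t'}X-\pi_tX\|.$$

The next lemma concerns only the distribution of $X$.

**Lemma 9.**

- (a) $n\hat{\mathbb E}(\|X\|\wedge c_n)^2=o(c_n^2)$, $\gamma_n\to0$, and $\sum_n\gamma_n/n<\infty$.
- (b) $nG(\varepsilon c_n)\le\varepsilon^{-3}\gamma_n$ for $0<\varepsilon\le1$.
- (c) $nd(c_n)=o(c_n)$ and $nd(\tau_n)=o(c_n)$.

*Proof.* On an ordinary probability space, take an integer variable $J\ge1$ with $\Pr(J>n)=G(c_n)$ for $n\ge1$. Then $EJ<\infty$, and $G(t)\le\Pr(c_J>t)$ for all $t$. By (F5), $\hat{\mathbb E}g(\|X\|)\le Eg(c_J)$ for every nondecreasing BL function $g\ge0$.

We have $(c_J\wedge c_n)^2/c_n^2\le\min(1,J/n)$. Since $n/c_n^2\to0$, dominated convergence gives the first claim in (a), and hence the second. The third follows from $\sum_n\min(1,J/n)^{3/2}\le3J$.

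Part (b) is Markov's inequality.

For (c), note that $\|\pi_{t'}x-\pi_tx\|=((\|x\|\wedge t')-t)^+$. For large $n$ this gives

$$\frac{nd(c_n)}{c_n}\le\frac n{c_n}E(c_J-c_n)^+\le2E[J1_{\{J>n\}}]\to0.$$

Finally, $(y-\tau)^+\le y^3/\tau^2$ for $y\ge0$, so $nd(\tau_n)\le nd(c_n)+\gamma_n^{3/4}c_n$. ∎

In particular $d(t)\to0$, so the limits in (Z) exist. Under (Z) we have $\delta(t)\le d(t)$, and therefore

$$n\delta(c_n)+n\delta(\tau_n)=o(c_n). \tag{5.1}$$

If $\beta<\infty$, then for $\|f\|\le1$,

$$|\hat{\mathbb E}f(\pi_{c_n}X)|\le\delta(c_n)\le m_n(c_n)/n\to0.$$

Thus $\beta<\infty$ implies (Z).

### 5.3 The bound $\Lambda\le\alpha+\beta$

Assume $\alpha+\beta<\infty$, so that (Z) holds. Fix $a>\alpha$ and $0<\varepsilon\le1$.

Suppose that no $\|X_k\|$ with $k\le n$ exceeds $\varepsilon c_n$ and at most one exceeds $\tau_n$. Then $\max_{k\le n}\|S_k-S_k^{\tau_n}\|\le\varepsilon c_n$. By (F2) and Lemma 9(b), for large $n$ the exceptional event has $\mathsf P$-capacity at most

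$$nG(\varepsilon c_n)+(nG(\tau_n))^2\le\varepsilon^{-3}\gamma_n+\gamma_n^{5/4}\le C\gamma_n.$$

By Lemma 9(c) and (5.1), $m_n(\tau_n)+n\delta(\tau_n)\le(\beta+\varepsilon)c_n$ for large $n$. Corollary 7 with $t=\tau_n$ and $x=(1+\varepsilon)ac_n$ now gives

$$q_n\big(\beta+2\varepsilon+(1+\varepsilon)a\big)\le C\gamma_n+\exp\Big(-\frac{(1+\varepsilon)^2a^2c_n^2}{2nH(c_n)+C\gamma_n^{1/8}c_n^2}\Big).$$

For $A,A'\ge0$ we have $A+A'\le\max\{(1+\varepsilon)A,(1+1/\varepsilon)A'\}$. Hence

$$\exp\Big(-\frac{(1+\varepsilon)^2a^2c_n^2}{2nH(c_n)+C\gamma_n^{1/8}c_n^2}\Big)\le e_n(a)+\exp(-\gamma_n^{-1/8}/C')\le e_n(a)+C''\gamma_n. \tag{5.2}$$

The right side is summable against $1/n$. So $\Lambda\le\beta+2\varepsilon+(1+\varepsilon)a$. Let $\varepsilon\downarrow0$ and $a\downarrow\alpha$.

### 5.4 The bound $\Lambda\ge\beta$, and part (3)

We adapt the stopping arguments of Hoffmann-Jørgensen and Ottaviani.

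Put $Q=\max_{k\le n}\|S_k^{c_n}\|$ and $q=\mathsf P(Q>ac_n)$. By Lemma 9(b), $q\le q_n(a)+\gamma_n$. Let $\zeta$ be the first $k$ with $\|S_k^{c_n}\|>ac_n$. For $y\ge0$, let $F$ be the indicator of $\{Q>y+(a+1)c_n\}$.

On $\{\zeta=k\}$, the truncated sums up to time $k$ have norm at most $(a+1)c_n$, so $\mathsf E_kF\le\mathsf P(Q>y)$. On $\{\zeta>n\}$ we have $F=0$. By (F3),

$$\mathsf P(Q>y+(a+1)c_n)\le q\,\mathsf P(Q>y).$$

Iterate this from $y=ac_n$ and apply (F5). If $q<1$, we get

$$m_n(c_n)/c_n\le a+(a+1)\frac q{1-q}. \tag{5.3}$$

For $a>\Lambda$, Lemma 8 and (F1) give $q\to0$. Hence $\beta\le\Lambda$.

For part (3), put $b(a)=\limsup_n\mathsf P(\|S_n\|>ac_n)$. By (F1), we may use $\mathsf P$ in place of $\mathbb V$. Markov's inequality and Lemma 9(b) give $b(a)\le\beta/a$. This proves both "only if" statements.

Conversely, stop at the first $k$ with $\|S_k\|>2ac_n$. At that time

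$$\mathsf E_k1_{\{\|S_n\|>ac_n\}}\ge1-\mathsf P(\|S_{n-k}\|>ac_n).$$

So (F3) gives

$$q_n(2a)\Big(1-\max_{k\le n}\mathsf P(\|S_k\|>ac_n)\Big)\le\mathsf P(\|S_n\|>ac_n).$$

The maximum has limit superior at most $b(a)$. Indeed, $c_k\le c_n$, and for fixed $k$ we have $\mathsf P(\|S_k\|>ac_n)\le kG(ac_n/k)\to0$. Therefore $\limsup_nq_n(2a)\le b(a)/(1-b(a))$ whenever $b(a)<1$.

Now apply (5.3) with $2a$ in place of $a$. If $b(a)<1/3$ for some $a$, then $\beta<\infty$. If $b(a)=0$ for all $a$, then $\beta=0$. Together with §5.2, this proves part (3).

### 5.5 The bound $\Lambda\ge\alpha$

We use Nagaev's nonuniform Berry–Esseen bound [12, Chapter 5]. For ordinary i.i.d. variables $\xi_i$ with mean $\mu$ and variance $s^2>0$, and for $x>0$,

$$\Big|\Pr\Big(\sum_{i\le n}(\xi_i-\mu)>x\Big)-\overline\Phi\Big(\frac x{s\sqrt n}\Big)\Big|\le\frac{C_0\,nE|\xi_1-\mu|^3}{x^3}. \tag{5.4}$$

Here $\overline\Phi$ is the standard normal tail and $C_0$ is an absolute constant.

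We may assume $\Lambda<\infty$ and $\alpha>0$. Then $\beta<\infty$, so (Z) holds. Also $H(c_n)$ is eventually bounded away from $0$. Fix $0<a<\alpha$ and $\theta>1$ with $\theta^2a<\alpha$.

For each large $n$, use (F4) to choose $\|f\|\le1$ and a linear $\ell\le N_1$ such that

$$\ell\big(f(\pi_{c_n}X)^2\big)\ge(1-1/n)H(c_n).$$

By the Riesz representation theorem, $g\mapsto\ell(g(f(\pi_{c_n}X)))$ defines a probability law $\nu$ on $[-c_n,c_n]$. Its mean satisfies $|\mu|\le\delta(c_n)=o(c_n/n)=o(1)$. Hence its variance satisfies $s^2\sim H(c_n)$. Its third absolute central moment is at most $8\gamma_nc_n^3/n$.

Let $\xi_i$ be ordinary i.i.d. variables with law $\nu$. Since $\ell\le N_k$ for every $k$, backward induction gives $\mathsf Eg(f(S_n^{c_n}))\ge Eg(\sum_{i\le n}\xi_i)$ for every BL function $g$. As $n\mu=o(c_n)$, for large $n$ we get

$$q_n(a)+\gamma_n\ge\mathsf P\big(f(S_n^{c_n})>ac_n\big)\ge\Pr\Big(\sum_{i\le n}(\xi_i-\mu)>\theta ac_n\Big).$$

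Apply (5.4), together with $\overline\Phi(y)\ge C^{-1}e^{-\theta y^2/2}$ for $y\ge0$ and $s^2\ge H(c_n)/\theta$. This gives

$$q_n(a)\ge C^{-1}e_n(\theta^2a)-C\gamma_n.$$

So $\sum_nq_n(a)/n=\infty$, and $\Lambda\ge a$. Part (2) is proved.

### 5.6 Part (4)

If (M) or (Z) fails, parts (2) and (3) give $\Lambda=\infty$. Assume that both hold. It suffices to show $\beta=0$.

By 2-smoothness, there is an equivalent norm $|\cdot|$ with $|x+y|^2+|x-y|^2\le2|x|^2+K|y|^2$. Let $j_x$ be a subgradient of $|\cdot|^2$ at $x$. Its dual norm is $2|x|$, and

$$|x+y|^2\le|x|^2+j_x(y)+K|y|^2.$$

With $Y=\pi_{c_n}X$, it follows that

$$\mathsf E|x+Y|^2\le|x|^2+2C|x|\delta(c_n)+K\mathsf E|Y|^2\le(1+\tfrac1n)|x|^2+C^2n\delta(c_n)^2+K\mathsf E|Y|^2.$$

Iterate $n$ times and use (5.1) and Lemma 9(a):

$$\mathsf E|S_n^{c_n}|^2\le e\big(C^2n^2\delta(c_n)^2+Kn\mathsf E|Y|^2\big)=o(c_n^2).$$

By Cauchy–Schwarz, $\beta=0$. This completes the proof of Theorem 1. ∎

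## 6. Proof of Theorem 3

Here we work directly with $\hat{\mathbb E}$ and $\mathbb V$. Lemma 9 and (5.1) remain valid, since they involve only one variable. Assume $\alpha<\infty$, and fix $a>\alpha$ and $0<\varepsilon\le1$. For large $n$, write

$$\tau=\tau_n,\quad\delta=\delta(\tau),\quad H=H(c_n),\quad Y_k=\pi_\tau X_k,\quad R_k=S_k^\tau.$$

**Truncation.** Negative dependence, applied to monotone Lipschitz cutoffs, gives $\mathbb V(X_j>\tau,X_k>\tau)\le G(\tau/2)^2$ for $j\ne k$. The same holds for $(-X_k)$. So outside an event of capacity at most $C\gamma_n$, all $|X_k|$ with $k\le n$ are at most $\varepsilon c_n$, at most one $X_k$ exceeds $\tau$, and at most one is below $-\tau$. In that case $\max_{k\le n}|S_k-R_k|\le\varepsilon c_n$.

**Exponential moments.** For $\lambda>0$, put $\kappa=\lambda\delta+H\phi(\lambda\tau)/\tau^2$. Both $\hat{\mathbb E}[e^{\lambda Y_k}-1]$ and $\hat{\mathbb E}\phi(\lambda Y_k)$ are at most $\kappa$. Negative dependence gives

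$$\hat{\mathbb E}e^{\lambda R_k}\le e^{k\kappa}. \tag{6.1}$$

Fix $s$ and, as in the Rosenthal inequalities of [13], consider $W_k=\max_{s\le j\le k}(R_k-R_j)$. This is a nonnegative, nondecreasing BL function of $X_1,\dots,X_k$. It satisfies $W_s=0$ and $W_{k+1}=(W_k+Y_{k+1})^+$.

The function $F(w)=e^{\lambda w}-\lambda w$ is minimal at $0$ and satisfies $e^{\lambda w}\le2F(w)$. Hence

$$F(W_{k+1})\le F(W_k+Y_{k+1})=F(W_k)+(e^{\lambda W_k}-1)(e^{\lambda Y_{k+1}}-1)+\phi(\lambda Y_{k+1}).$$

Add a nonnegative constant to $e^{\lambda Y_{k+1}}-1$ so that its expectation becomes $\kappa$, and apply negative dependence. This gives

$$\hat{\mathbb E}F(W_{k+1})\le\hat{\mathbb E}F(W_k)+\kappa\,\hat{\mathbb E}e^{\lambda W_k}\le(1+2\kappa)\hat{\mathbb E}F(W_k).$$

Therefore

$$\hat{\mathbb E}e^{\lambda W_k}\le2e^{2(k-s)\kappa}. \tag{6.2}$$

Both (6.1) and (6.2) also hold for $(-X_k)$.

**The maximum.** If $\hat{\mathbb E}e^{\lambda Z}\le2e^{l\kappa}$ for all $\lambda>0$, then Chernoff's bound gives

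$$\mathbb V(Z>l\delta+y)\le2\exp\Big(-\frac{y^2}{2lH+\tau y}\Big). \tag{6.3}$$

Choose integers $0=t_0<\dots<t_r=n$ with $2(t_i-t_{i-1})\le\varepsilon^2n$ and with $r$ bounded in $n$. For $t_{i-1}\le k\le t_i$,

$$|R_k|\le|R_{t_i}|+\max_{t_{i-1}\le j\le t_i}|R_{t_i}-R_j|.$$

For each sign, apply (6.3) to the first term with $(l,y)=(n,x)$, using (6.1). Apply it to the second term with $(l,y)=(\varepsilon^2n,\varepsilon x)$, using (6.2). We obtain

$$\mathbb V\Big(\max_{k\le n}|R_k|>2n\delta+(1+\varepsilon)x\Big)\le8r\exp\Big(-\frac{x^2}{2nH+\tau x/\varepsilon}\Big).$$

Take $x=(1+\varepsilon)ac_n$. By (5.1) and (5.2), for large $n$,

$$\mathbb V\big(S_n^*>((1+\varepsilon)^2a+2\varepsilon)c_n\big)\le C(e_n(a)+\gamma_n).$$

Apply Lemma 8, then let $\varepsilon\downarrow0$ and $a\downarrow\alpha$ along sequences. ∎

## 7. Two examples

These examples show that Theorem 1 cannot be obtained by applying the classical LIL to each possible law separately.

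Let $\mathcal M$ be a nonempty set of Borel laws on $B$. Let $\mathscr P$ consist of the laws on $B^{\mathbb N}$ under which the conditional law of each coordinate is chosen from $\mathcal M$ by a Borel rule depending on the past. Put $\hat{\mathbb E}=\sup_{P\in\mathscr P}E_P$ on bounded Borel functions.

The coordinates are i.i.d. by backward induction: for a Lipschitz test function, nearly optimal rules can be taken constant on the cells of a fine countable partition. The capacity $\mathbb V=\mathbb V^*=\sup_{P\in\mathscr P}P$ is admissible, as one sees by using nearly optimal rules independently on the successive blocks in (R).

**Example A: an exact law with infinite variance.** Let $t_k=\exp(e^{k^2})$. Let $\mu_k$ be the symmetric law on $\{0,\pm t_k\}$ with variance $k^2$, and take $\mathcal M=\{\mu_k:k\ge1\}$. Then

$$H(t)=\sup_kk^2\min(1,t^2/t_k^2)\sim\log\log t,$$

so (1.1) fails. Take $c_n=\sqrt{2n}\,\log\log n$. Since $\#\{n:c_n<t_k\}=O(t_k^2/k^4)$, the series in (M) is at most $C\sum_kk^{-2}$. Condition (Z) holds by symmetry, and $e_n(a)=(\log n)^{-a^2+o(1)}$. Theorem 1 gives

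$$\mathbb V(L>1)=0,\qquad\mathbb V(L=1)=1.$$

For any fixed mixture of the $\mu_k$, dominated convergence shows that the truncated second moment is $o(\log\log t)$. So every ordinary i.i.d. sequence with such a law has $L=0$ almost surely.

**Example B: type 2 does not suffice.** Classically, part (4) of Theorem 1 holds in all spaces of Rademacher type 2 [8]. This fails under sub-linear expectations.

Let $B$ be a separable nonreflexive space of type 2 [14]. Its dual is not superreflexive, so it has James's finite tree property [15]. That is, there is $\theta>0$ such that for each $n$ the unit ball of $B^*$ contains a martingale

$$M_k=M_0+\sum_{j\le k}\epsilon_jf_j\qquad(k\le n),$$

where the $\epsilon_j$ are independent random signs and the $f_j$ are predictable with $\|f_j\|>\theta$. Choose predictable unit vectors $x_j\in B$ with $f_j(x_j)\ge\theta$. Then

$$E\Big\|\sum_{j\le n}\epsilon_jx_j\Big\|\ge E\,M_n\Big(\sum_{j\le n}\epsilon_jx_j\Big)=\sum_{j\le n}Ef_j(x_j)\ge\theta n.$$

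For each $n$, collect the finitely many values of $\pm n^{-1/4}x_j$. Together with $0$, these points form a compact set $K$. Let $\mathcal M$ be the set of symmetric laws on $K$, and let $c_n=\sqrt{2n\log\log n}$.

Every law in $\mathcal M$ satisfies the classical LIL with constant at most $1$. Conditions (M) and (Z) hold, and $\alpha\le1$. But $m_n(c_n)\ge\theta n^{3/4}$, so $\beta=\Lambda=\infty$.
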